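\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bw}{\mathbf W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cIb}{\mathcal I_{\mathrm{bdd}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\coker}{coker}

\begin{document}

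\title[Tilting modules for current algebras]{An elementary proof of the Bennett--Chari theorem\\ on tilting modules for current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Chari constructed a family of indecomposable graded modules for the current algebra of a simple Lie algebra $\lie g$. For $\lie g=\lie{sl}_{n+1}$ they showed that these modules are tilting, and that every tilting module in their category is a direct sum of them. We give a short proof of the whole theorem which does not use BGG reciprocity, Macdonald polynomials, Demazure modules or injective envelopes. The facts about Weyl modules that are special to $\lie{sl}_{n+1}$, including the Chari--Loktev dimension bound, are proved directly using symmetric polynomials.
\end{abstract}
\maketitle

\section*{Introduction}

Graded modules for the current algebra $\lie g[t]$ of a simple Lie algebra behave in many ways like rational modules for a reductive group in positive characteristic. The standard objects $\Delta(\lambda,r)$ are the local Weyl modules and the costandard objects $\nabla(\lambda,r)$ are the duals of the global Weyl modules. Bennett and Chari \cite{BC} constructed, for every $\lie g$, indecomposable modules $T(\lambda,r)$ which have a $\Delta$--filtration and on which all the functors $\Ext^1(\Delta(\mu,s),-)$ vanish. For $\lie{sl}_{n+1}$ they proved that this vanishing implies the existence of a $\nabla$--filtration, and they classified the tilting modules.

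The deep input in \cite{BC} is BGG reciprocity \cite{BCM}, \cite{BBCKL}. Its proof for $\lie{sl}_{n+1}$ combines the identification of local Weyl modules with Demazure modules \cite{CL}, the identification of their characters with specialized Macdonald polynomials \cite{Sa}, and identities for these polynomials. Later treatments also go through reciprocity. Bennett and Bianchi \cite{BB} extended the theorem to all types and to truncated categories, using the reciprocity theorem of Chari and Ion \cite{CI}. Khoroshkin \cite{Kh} obtains tilting modules from reciprocity and the theory of highest weight categories. In the general tilting theories of Fujita \cite{Fu} and of Brundan and Stroppel \cite{BS}, the corresponding filtration of projective or injective objects is an axiom. For $\lie{sl}_2$ an explicit realization is given in \cite{BC2}.

The purpose of this paper is to prove the theorem of \cite{BC} without reciprocity. From the theory of current algebras we quote only the basic finiteness properties of Weyl modules and Garland's commutation identity. The proof rests on three observations.

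First, a local Weyl module for $\lie{sl}_{n+1}$ is generated by any of its extremal vectors. Comparing the Poincar\'e--Birkhoff--Witt spanning sets attached to two of them gives the sharp bound of \cite{CL} on its dimension, with no need to construct a basis.

Second, this bound shows that a global Weyl module is free over its highest weight algebra and that each of its non--zero submodules meets the highest weight space. These two properties lead directly from the vanishing of $\Ext^1$ to a $\nabla$--filtration. No embedding into an injective object and no comparison of characters is required.

Third, for any $\lie g$, the weight and the grade can be combined into one integer so that every bounded module acquires a functorial filtration. The cokernels of the connecting maps of this filtration are the groups $\Ext^1(\Delta(\mu,s),M)$, and for a tilting module their kernels count the indecomposable summands. Existence, indecomposability and classification all follow from this. We do not need Fitting's lemma or an infinite process of splitting off summands.

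Several of the tools are borrowed. Universal extensions were used to build tilting modules by Ringel \cite{Ri}, and in an infinite setting by Soergel \cite{So} and in \cite{BC}; our integer replaces the enumeration in \cite[Section 5]{BC}. The cohomological criterion is modeled on that of Donkin \cite{Do}. The restriction to a subalgebra of smaller rank and the binomial sum in Section \ref{dim} come from \cite{CL}. Describing commuting currents by symmetric polynomials goes back to \cite{FS}, and \cite{FL} relates Weyl modules to rings of coinvariants. The comparison with a tensor product of fundamental modules in Section \ref{free} follows \cite{CP} and \cite{BCGM}, and the results of that section are essentially known. To our knowledge, the argument with two extremal vectors and the direct deduction of the criterion in Section \ref{crit2} are new.

\section{Preliminaries}

\subsection{} We write $\bc$, $\bz$ and $\bz_+$ for the complex numbers, the integers and the non--negative integers. For a Lie algebra $\lie a$, the current algebra $\lie a[t]=\lie a\otimes\bc[t]$ and its enveloping algebra $\bu(\lie a[t])$ are graded by powers of $t$.

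Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite--dimensional complex simple Lie algebra of rank $n$, with Chevalley generators $x_i^\pm,h_i$, fundamental weights $\omega_i$, Weyl group $W$ and longest element $w_0$. Let $P^+$ be the set of dominant integral weights. We write $\mu\le\lambda$ if $\lambda-\mu$ is a $\bz_+$--linear combination of simple roots, and $\conv W\lambda$ for the convex hull of $W\lambda$.

\subsection{}\label{cat} Let $\cI$ be the category of $\bz$--graded $\lie g[t]$--modules $M=\bigoplus_sM[s]$ with $\dim M[s]<\infty$, and maps of degree zero. Unless otherwise indicated, $\Hom$ and $\Ext^1$ are taken in $\cI$. The weight spaces of $M$ are denoted $M_\mu$ and the set of weights $\wt M$. Each set $\wt M[s]$ is stable under $W$.

If $M$ and $N$ are finite--dimensional then so is $\Ext^1(M,N)$. Indeed, an extension is given by a cocycle $\lie g[t]\otimes M\to N$ of degree zero, and the linear maps of degree zero form a finite--dimensional space.

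Let $M^*$ be the graded dual, with $M^*[s]=M[-s]^*$. Let $M^\vee$ be its twist by the Chevalley involution $x_i^\pm\mapsto-x_i^\mp$, $h_i\mapsto -h_i$. Then $M\mapsto M^\vee$ is an exact duality on $\cI$ which preserves weights and reverses grades, and $\lie h[t]$ acts on $M^\vee$ by the transposed operators.

\subsection{}\label{comm} We recall two classical pieces of commutative algebra. Let $A=\bc\oplus A_+$ be a commutative graded algebra with $A_+$ in positive degrees, and let $L$ be a graded $A$--module whose grades are bounded below. By the graded Nakayama lemma, homogeneous lifts of a basis of $L/A_+L$ generate $L$. They form an $A$--basis if $\Tor_1^A(\bc,L)=0$, that is, if $A_+\otimes_AL\to L$ is injective.

For a finite set $X$ of variables, the ring $\Lambda(X)$ of complex symmetric polynomials is generated by the power sums $p_k(X)$, $k\ge1$. If $|X|=a$ and $|Y|=b$, then $\Lambda(X)\otimes\Lambda(Y)$ is free of rank $\binom{a+b}a$ over $\Lambda(X\sqcup Y)$. Hence
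\begin{equation}\label{grass}
\dim\frac{\Lambda(X)\otimes\Lambda(Y)}{(p_k(X)+p_k(Y):k\ge1)}=\binom{a+b}{a}.
\end{equation}

\section{The main result}

\subsection{} The full subcategory $\cIb$ of $\cI$ consists of the objects whose grades are bounded above and whose weights lie in a finite union of sets $\conv W\mu$, $\mu\in P^+$. The second condition just says that there are finitely many weights.

\subsection{} Let $(\lambda,r)\in P^+\times\bz$. The global Weyl module $W(\lambda,r)$ has a generator $w$ of grade $r$ and defining relations
$$\lie n^+[t]w=0,\qquad hw=\lambda(h)w\quad(h\in\lie h),\qquad (x_i^-)^{\lambda(h_i)+1}w=0\quad(1\le i\le n).$$
For a vector in an object of $\cI$, the last relations follow from the others. The local Weyl module $\Delta(\lambda,r)$ is obtained by imposing also $(\lie h\otimes t\bc[t])w=0$.

We use the following basic facts from \cite{CP}. Both modules are objects of $\cI$ whose weights are $\le\lambda$, and hence lie in $\conv W\lambda$. The module $\Delta(\lambda,r)$ is finite--dimensional, and $\Delta(\lambda,r)_\lambda$ is the line $\bc w$. Set
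$$\nabla(\lambda,r)=W(-w_0\lambda,-r)^*\cong W(\lambda,-r)^\vee.$$
The isomorphism holds because the Chevalley involution differs from the diagram automorphism $-w_0$ by an inner automorphism. The highest grade of $\nabla(\lambda,r)$ is $r$.

\subsection{} We use the notion of filtration from \cite{BC}.
\begin{defn} A $\Delta$--filtration of $M\in\Ob\cI$ is a chain of submodules $0=M_0\subset M_1\subset\cdots$ with union $M$, such that each $M_k/M_{k-1}$ is a possibly infinite direct sum of modules $\Delta(\mu,s)$. A $\nabla$--filtration is defined in the same way. A module with filtrations of both kinds is called tilting.
\end{defn}

\subsection{}\label{crit} We shall first prove the cohomological criterion.
\begin{prop} Let $M\in\Ob\cIb$ and consider the condition
\begin{equation}\label{van}
\Ext^1(\Delta(\mu,s),M)=0\quad\text{for all }(\mu,s)\in P^+\times\bz.
\end{equation}
\begin{enumerate}
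\item[(i)] If $M$ has a $\nabla$--filtration, then \eqref{van} holds.
\item[(ii)] If $\lie g=\lie{sl}_{n+1}$ and \eqref{van} holds, then $M$ has a $\nabla$--filtration.
\end{enumerate}
\end{prop}

\subsection{}\label{main} The following is the main theorem of \cite{BC}.
\begin{thm}\leavevmode
\begin{enumerate}
\item[(i)] For each $(\lambda,r)\in P^+\times\bz$ there is an indecomposable object $T(\lambda,r)$ of $\cIb$ which has a $\Delta$--filtration, satisfies \eqref{van}, and has
$$\dim T(\lambda,r)[r]_\lambda=1,\qquad \wt T(\lambda,r)\subset\conv W\lambda.$$
These modules are pairwise non--isomorphic.
\item[(ii)] Let $\lie g=\lie{sl}_{n+1}$. Then each $T(\lambda,r)$ is tilting, and every tilting module in $\cIb$ is isomorphic to a direct sum of modules $T(\lambda,r)$. In particular, these are all the indecomposable tilting modules in $\cIb$.
\end{enumerate}
\end{thm}

\section{Weyl modules and proof of Proposition \ref{crit}}

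\subsection{}\label{split} The following lemma is used throughout.
\begin{lem} Let $(\mu,s)\in P^+\times\bz$ and $N\in\Ob\cI$. Assume that $N[p]_\nu=0$ whenever $\nu\in P^+$, $\nu\ge\mu$, $p\ge s$ and $(\nu,p)\ne(\mu,s)$. Then
$$\Hom(\Delta(\mu,s),N)\cong N[s]_\mu,\qquad \Ext^1(\Delta(\mu,s),N)=0.$$
This applies in particular if no weight of $N$ is $\ge\mu$, or if $N$ vanishes in all grades $\ge s$.
\end{lem}
\begin{proof} The dominant conjugate of a weight $\nu>\mu$ is again $>\mu$, so the assumption holds also for non--dominant $\nu$. Hence every vector of $N[s]_\mu$ satisfies the defining relations of $\Delta(\mu,s)$, which is the first assertion. The assumption holds for $\Delta(\mu,s)$, and therefore for any extension of $\Delta(\mu,s)$ by $N$. A lift of the generator, of weight $\mu$ and grade $s$, thus splits the extension.
\end{proof}

\subsection{} We prove Proposition \ref{crit}(i), starting with the standard fact that every extension
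$$0\to\nabla(\lambda,r)\to U\to\Delta(\mu,s)\to0$$
splits. If $\mu\not\le\lambda$, use Lemma \ref{split}. If $\mu\le\lambda$, then $\lambda$ is a maximal weight of $U^\vee$, so the surjection $U^\vee\to W(\lambda,-r)$ is split by lifting the generator.

Now let $(M_k)$ be a $\nabla$--filtration of $M\in\Ob\cIb$ and fix $(\mu,s)$. The space $\bigoplus_{p\ge s}M[p]$ is finite--dimensional. It therefore lies in some $M_k$, and only finitely many summands $\nabla(\lambda,r)$ with $r\ge s$ occur in the filtration. So $M$ has a finite filtration in which each quotient either is some $\nabla(\lambda,r)$ or vanishes in all grades $\ge s$. The functor $\Ext^1(\Delta(\mu,s),-)$ is zero on modules of both kinds, and hence on $M$.\qed

\subsection{}\label{coinv} {\em For the rest of this section $\lie g=\lie{sl}_{n+1}$.} To argue by induction on $n$ we pass to general linear Lie algebras, with matrix units $E_{ij}$. For a dominant weight $\mu=(\mu_1\ge\cdots\ge\mu_n)\in\bz^n$ of $\lie{gl}_n$, let $\Delta^{(n)}(\mu)$ be the local Weyl module for $\lie{sl}_n[t]$ of highest weight $\sum_i(\mu_i-\mu_{i+1})\omega_i$, understood to be $\bc$ if $n=1$. We make it a $\lie{gl}_n[t]$--module by letting $\mathrm{Id}\otimes t^k$ act as $\delta_{k,0}\sum_i\mu_i$. Let $\lie m\subset\lie{gl}_n$ be the subalgebra of strictly lower triangular matrices.

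\begin{lem} Let $M$ be a finite--dimensional graded $\lie{gl}_n[t]$--module which is a weight module with weights in $\bz^n$, and set $\overline M=M/\lie m[t]M$. Then
$$\dim M\le\sum_{\mu\ \mathrm{dominant}}\dim\overline M_\mu\cdot\dim\Delta^{(n)}(\mu).$$
\end{lem}
\begin{proof} Assume $M\ne0$. Let $\mu$ be a maximal weight and let $v\in M_\mu$ be a non--zero homogeneous vector of the highest possible grade. The submodule $M'$ generated by $v$ is a quotient of $\Delta^{(n)}(\mu)$. By maximality of $\mu$ the image of $v$ in $\overline M_\mu$ is non--zero, and it is killed by the surjection $\overline M\to\overline{M/M'}$. The lemma follows by induction on $\dim M$.
\end{proof}

\subsection{}\label{dim} The next bound was first proved in \cite{CL}.
\begin{prop} For $\lambda=\sum_im_i\omega_i\in P^+$ we have $\dim\Delta(\lambda,0)\le\prod_{i=1}^n\binom{n+1}{i}^{m_i}$.
\end{prop}
\begin{proof} We use induction on $n$, the case $n=0$ being trivial. Regard $\lambda$ as a tuple $(\lambda_1,\dots,\lambda_{n+1})$ of integers with $m_i=\lambda_i-\lambda_{i+1}$. Restrict $M=\Delta^{(n+1)}(\lambda)$ to $\lie{gl}_n[t]$, embedded in the upper left corner. Fix $\mu\in\bz^n$ and set
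$$a_i=\lambda_i-\mu_i,\qquad b_i=\mu_i-\lambda_{i+1},\qquad 1\le i\le n,$$
so that $a_i+b_i=m_i$. The polynomial algebra $B$ on the elements $E_{ii}\otimes t^k$, $1\le i\le n$, $k\ge1$, acts on $\overline M_\mu$. We describe this $B$--module in two ways, using the abelian subalgebras
$$\lie u^-=\bigoplus_{i=1}^n\bc E_{n+1,i},\qquad \lie u^+=\bigoplus_{i=1}^n\bc E_{i,n+1}.$$

Since $M=\bu(\lie n^-[t])w$ and $\lie n^-=\lie m\oplus\lie u^-$, the Poincar\'e--Birkhoff--Witt theorem shows that $u\mapsto uw$ induces a surjection from the symmetric algebra $S(\lie u^-[t])$ onto $\overline M$. The generators of $B$ kill $w$, so this map is $B$--linear for the adjoint action on $S(\lie u^-[t])$. Comparing weights, we see that $\overline M_\mu$ is zero unless all $a_i\ge0$, and is then a quotient of
$$\bigotimes_{i=1}^nS^{a_i}(E_{n+1,i}\otimes\bc[t])\cong\bigotimes_{i=1}^n\Lambda(X_i),\qquad |X_i|=a_i.$$
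Here the product of $t^{k_1},\dots,t^{k_a}$ in $S^a(\bc[t])$ is identified with $\sum_{\pi\in S_a}x_{\pi(1)}^{k_1}\cdots x_{\pi(a)}^{k_a}$. As $[E_{ii},E_{n+1,j}]=-\delta_{ij}E_{n+1,j}$, the element $E_{ii}\otimes t^k$ acts as multiplication by $-p_k(X_i)$. The power sums generate $\Lambda(X_i)$, so the displayed module is $B/J^-$ for an ideal $J^-$.

The group $SL_{n+1}$ acts on $M$ compatibly with its adjoint action on currents. Let $\sigma\in SL_{n+1}$ be a scalar multiple of the matrix of the permutation $1\mapsto n+1$, $i+1\mapsto i$. The vector $\sigma w$ has weight $(\lambda_2,\dots,\lambda_{n+1},\lambda_1)$ and is killed by the generators of $B$. Moreover $\sigma\lie n^-\sigma^{-1}=\lie m\oplus\lie u^+$. So the same argument applies to $\sigma w$ and $\lie u^+$. It shows that $\overline M_\mu$ is zero unless all $b_i\ge0$, and is then a quotient of
$$B/J^+=\bigotimes_{i=1}^n\Lambda(Y_i),\qquad |Y_i|=b_i,$$
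where $E_{ii}\otimes t^k$ now acts as multiplication by $+p_k(Y_i)$.

Thus $\overline M_\mu$ is a cyclic $B$--module killed by $J^-+J^+$. Since $B/(J^-+J^+)=B/J^-\otimes_BB/J^+$, equation \eqref{grass} gives
$$\dim\overline M_\mu\le\prod_{i=1}^n\dim\frac{\Lambda(X_i)\otimes\Lambda(Y_i)}{(p_k(X_i)+p_k(Y_i):k\ge1)}=\prod_{i=1}^n\binom{m_i}{a_i}.$$
We have $\mu_i-\mu_{i+1}=b_i+a_{i+1}$, so by induction $\dim\Delta^{(n)}(\mu)\le\prod_{i=1}^n\binom n{i-1}^{a_i}\binom ni^{b_i}$. Lemma \ref{coinv} now yields
\[\dim M\le\prod_{i=1}^n\ \sum_{a+b=m_i}\binom{m_i}{a}\binom n{i-1}^{a}\binom ni^{b}=\prod_{i=1}^n\binom{n+1}i^{m_i}.\qedhere\]
\end{proof}

\subsection{}\label{free} Fix $\lambda\in P^+$ and write $\bw=W(\lambda,0)$. Let $A=\bc\oplus A_+$ be the quotient of $\bu(\lie h[t])$ by the annihilator of the generator $w$. For $a\in A$ the vector $aw$ satisfies the relations defining $\bw$. Hence $(uw)a=uaw$, $u\in\bu(\lie g[t])$, defines an action of $A$ commuting with $\lie g[t]$, and
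$$\bw_\lambda=wA\cong A,\qquad \bw/\bw A_+=\Delta(\lambda,0).$$

\begin{prop} The module $\bw$ is free over $A$, and every non--zero $\lie g[t]$--submodule of $\bw$ has $\lambda$ as a weight.
\end{prop}
\begin{proof} Write $\lambda=\omega_{i_1}+\cdots+\omega_{i_m}$ and set
$$V=\bigotimes_{j=1}^m{\textstyle\bigwedge^{i_j}}\bc^{n+1},\qquad K=\bc(z_1,\dots,z_m).$$
Let $x\otimes t^k$ act on $V\otimes K$ as $\sum_jz_j^kx^{(j)}$, where $x^{(j)}$ is the action of $x$ on the $j$th factor. By the Vandermonde determinant each $x^{(j)}$ is a $K$--linear combination of these operators. The operators $x^{(j)}$ generate the algebra of all endomorphisms of $V$, since the factors are irreducible. Consequently,
\begin{equation}\label{span}
\text{every non--zero $\lie g[t]$--submodule of $V\otimes K$ spans $V\otimes K$ over $K$.}
\end{equation}

Sending $w$ to the tensor product of the highest weight vectors defines a map of $\lie g[t]$--modules $\psi:\bw\to V\otimes K$. It satisfies $\psi(ya)=\chi(a)\psi(y)$ for $y\in\bw$ and $a\in A$, where $\chi:A\to K$ is the algebra homomorphism given by
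$$\chi(h_i\otimes t^k)=p_k(Z_i),\qquad Z_i=\{z_j:i_j=i\}.$$
We check that $\chi$ is injective. Garland's identity (\cite{Ga}; see \cite{CP} for this form) gives
$$(x_i^+\otimes t)^s(x_i^-)^sw=(-1)^s(s!)^2P_{i,s}w,\qquad\text{where}\quad\sum_{s\ge0}P_{i,s}u^s=\exp\Big(-\sum_{k\ge1}\frac{h_i\otimes t^k}ku^k\Big).$$
The left side vanishes for $s>\lambda(h_i)$, so $A$ is generated by the $P_{i,s}$ with $1\le s\le\lambda(h_i)=|Z_i|$. Up to sign, $\chi$ sends these generators to the elementary symmetric polynomials in the sets $Z_i$. These are algebraically independent, so $\chi$ is injective.

By Nakayama's lemma and Proposition \ref{dim}, the $A$--module $\bw$ has generators $y_1,\dots,y_q$ with $q\le\dim V$. By \eqref{span} the vectors $\psi(y_j)$ span $V\otimes K$, so they are linearly independent over $K$. As $\chi$ is injective, $\psi(\sum_jy_ja_j)=0$ forces all $a_j=0$. Thus the $y_j$ form an $A$--basis and $\psi$ is injective. The second assertion now follows from \eqref{span}, because $V_\lambda\ne0$.
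\end{proof}

\subsection{}\label{crit2} We prove Proposition \ref{crit}(ii) by induction on the number of weights of $M$. Assume $M\neq0$, let $\lambda$ be a maximal weight, and keep the notation of Section \ref{free}. Every $m\in M_\lambda$ satisfies the relations defining $\bw$. So $M_\lambda$ is an $A$--module, and there is a map of $\lie g[t]$--modules
$$\bw\otimes_AM_\lambda\to M,\qquad w\otimes m\mapsto m.$$
The same applies to $M^\vee$. We first show that $L=(M^\vee)_\lambda$ is free over $A$.

Let $f:A_+\to M_\lambda$ be an $A$--linear map, homogeneous of degree $s$. Since $\bw$ is free over $A$, it induces a map of $\lie g[t]$--modules of degree $s$,
$$\bw A_+\cong\bw\otimes_AA_+\xrightarrow{\ 1\otimes f\ }\bw\otimes_AM_\lambda\longrightarrow M.$$
This map extends to $\bw$, because $\bw/\bw A_+=\Delta(\lambda,0)$ and $\Ext^1(\Delta(\lambda,s),M)=0$. If the extension sends $w$ to $m$, then $f(a)=am$ for all $a\in A_+$. Thus the natural map $M_\lambda\to\Hom_A(A_+,M_\lambda)$ is surjective in each degree. It is the graded dual of $A_+\otimes_AL\to L$, which is therefore injective. The grades of $L$ are bounded below, so $L$ is free by Section \ref{comm}.

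A homogeneous basis of $L$, with grades $-r_j$, now defines a morphism
$$\kappa:\bigoplus_jW(\lambda,-r_j)\to M^\vee$$
which is bijective on the spaces of weight $\lambda$. The direct sum is an object of $\cI$, since only finitely many $-r_j$ lie below any given bound. The projection of $\ker\kappa$ to any summand is a submodule which does not have $\lambda$ as a weight, so it is zero by Proposition \ref{free}. Hence $\kappa$ is injective, and dualizing gives an exact sequence
$$0\to M'\to M\to\bigoplus_j\nabla(\lambda,r_j)\to0,\qquad M'_\lambda=0.$$

It remains to check \eqref{van} for $M'$, since the induction hypothesis then gives $M'$, and hence $M$, a $\nabla$--filtration. If $\mu\ge\lambda$, no weight of $M'$ is $\ge\mu$ and Lemma \ref{split} applies. Otherwise $\lambda$ is not a weight of $\Delta(\mu,s)$, so
$$\Hom(\Delta(\mu,s),M/M')\cong\Hom\Big(\bigoplus_jW(\lambda,-r_j),\Delta(\mu,s)^\vee\Big)=0.$$
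Then $\Ext^1(\Delta(\mu,s),M')$ embeds in $\Ext^1(\Delta(\mu,s),M)=0$.\qed

\section{Heights and $\Delta$--filtrations}

From here on $\lie g$ is again an arbitrary simple Lie algebra.

\subsection{}\label{height} Let $\ell(\lambda)$ be the highest grade of $\Delta(\lambda,0)$. Only finitely many dominant weights lie below a given one, so we can choose recursively a function $d:P^+\to\bz_+$ such that
$$\mu<\lambda\implies d(\lambda)>d(\mu)+\ell(\lambda).$$
We say that a vector of dominant weight $\mu$ and grade $s$ has {\em height} $s+d(\mu)$. For $c\in\bz$ set
$$M^c=\bigoplus_{\mu\in P^+}M[c-d(\mu)]_\mu,\qquad \Delta_c(\mu)=\Delta(\mu,c-d(\mu)).$$
By the choice of $d$, the generator of $\Delta_c(\mu)$ spans $\Delta_c(\mu)^c$, and no greater height occurs in $\Delta_c(\mu)$. Since $d$ is strictly increasing, Lemma \ref{split} gives
\begin{equation}\label{top}
N^b=0\ \text{ for all }b>c\quad\implies\quad\Hom(\Delta_c(\mu),N)\cong(N^c)_\mu,\quad\Ext^1(\Delta_c(\mu),N)=0.
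\end{equation}
In particular $\Hom(\Delta_c(\mu),\Delta_c(\nu))$ is $\bc$ if $\mu=\nu$ and is zero otherwise. Let $\cD_c$ be the class of finite direct sums of modules $\Delta_c(\mu)$, $\mu\in P^+$.

\subsection{}\label{conn} Let $M\in\Ob\cIb$. The spaces $M^c$ are finite--dimensional and vanish for large $c$. Let $F_cM$ be the submodule generated by all $M^b$ with $b\ge c$. Then
$$F_{c+1}M\subset F_cM,\qquad F_cM=0\ \text{ for large }c,\qquad M=\bigcup_cF_cM,$$
and all heights in $M/F_cM$ are less than $c$. Consider the connecting maps
$$\partial^M_{c,\mu}:\Hom(\Delta_c(\mu),F_cM/F_{c+1}M)\longrightarrow\Ext^1(\Delta_c(\mu),F_{c+1}M).$$
Both the filtration and these maps are compatible with finite direct sums.

\begin{lem} We have $\coker\partial^M_{c,\mu}\cong\Ext^1(\Delta_c(\mu),M)$. If $M\ne0$, then some $\partial^M_{c,\mu}$ has a non--zero kernel.
\end{lem}
\begin{proof} By \eqref{top} we have $\Ext^1(\Delta_c(\mu),F_cM/F_{c+1}M)=0$, so the cokernel is $\Ext^1(\Delta_c(\mu),F_cM)$. This is isomorphic to $\Ext^1(\Delta_c(\mu),M)$, because \eqref{top} shows that $\Hom(\Delta_c(\mu),-)$ and $\Ext^1(\Delta_c(\mu),-)$ both vanish on $M/F_cM$. If $c$ is maximal with $M^c\ne0$, then $F_{c+1}M=0$ and $\ker\partial^M_{c,\mu}\cong(M^c)_\mu$, which is non--zero for some $\mu$.
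\end{proof}

\subsection{}\label{canon} The filtration by height detects $\Delta$--filtrations.
\begin{prop} An object $M$ of $\cIb$ has a $\Delta$--filtration if and only if $F_cM/F_{c+1}M\in\cD_c$ for all $c\in\bz$.
\end{prop}
\begin{proof} The condition is clearly sufficient. For the converse we use descending induction on $c$. Assume that $N=M/F_{c+1}M$ has a $\Delta$--filtration $(N_k)$, as it does for large $c$. Every summand $\Delta_b(\mu)$ of $N_k/N_{k-1}$ has $b\le c$. Lift the generator of each summand with $b=c$ to a vector of $N_k$ with the same weight and grade. These lifts, for all $k$, form a basis of $N^c$. By \eqref{top} they define a morphism $\varphi:D\to N$ with $D\in\cD_c$, whose image is $F_cM/F_{c+1}M$.

Let $D_k\subset D$ be the sum of the summands chosen in steps $1,\dots,k$. The induced map $D_k/D_{k-1}\to N_k/N_{k-1}$ is the inclusion of a direct summand. Hence $\varphi$ is injective and $\varphi^{-1}(N_k)=D_k$. It follows that $F_cM/F_{c+1}M\cong D$. It also follows that the images of the $N_k$ form a $\Delta$--filtration of $\coker\varphi=M/F_cM$, whose quotients consist of the remaining summands. This completes the inductive step.
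\end{proof}

\section{The modules $T(\lambda,r)$ and proof of Theorem \ref{main}}

\subsection{}\label{univ} We recall universal extensions. Let $N\in\Ob\cI$ be finite--dimensional and $D\in\cD_c$. By Section \ref{height} we have $D=\bigoplus_\mu\Delta_c(\mu)\otimes U_\mu$ with $U_\mu=\Hom(\Delta_c(\mu),D)$. By additivity of $\Ext^1$, the classes of extensions $0\to N\to X\to D\to0$ correspond bijectively, through their connecting maps, to families of linear maps
$$\partial_\mu:U_\mu\to\Ext^1(\Delta_c(\mu),N),\qquad \mu\in P^+.$$
The targets are finite--dimensional by Section \ref{cat}. By Lemma \ref{split} they vanish unless $\mu\le\nu$ for some weight $\nu$ of $N$, and so for all but finitely many $\mu$. We may therefore take each $\partial_\mu$ to be the identity map of its target. This gives a finite--dimensional extension
$$0\to N\to\cE_cN\to\bigoplus_\mu\Delta_c(\mu)\otimes\Ext^1(\Delta_c(\mu),N)\to0.$$

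\begin{lem} If all the connecting maps $\partial_\mu$ of an extension $X$ as above are surjective, there is an isomorphism
$$X\cong\cE_cN\oplus\bigoplus_\mu\Delta_c(\mu)\otimes\ker\partial_\mu$$
which is the identity on $N$.
\end{lem}
\begin{proof} Choosing a complement to the kernel, identify $U_\mu$ with $\Ext^1(\Delta_c(\mu),N)\oplus\ker\partial_\mu$ so that $\partial_\mu$ is the first projection. The two extensions then have the same connecting maps.
\end{proof}

\subsection{}\label{constr} We prove Theorem \ref{main}(i). Let $c_0=r+d(\lambda)$ and define
$$T_c=0\quad(c>c_0),\qquad T_{c_0}=\Delta(\lambda,r),\qquad T_c=\cE_cT_{c+1}\quad(c<c_0).$$
Let $T=T(\lambda,r)$ be the union of the finite--dimensional modules $T_c$. By induction, every $\Delta_c(\mu)$ used in the construction has $\mu\le\lambda$. Hence all weights of $T$ are $\le\lambda$ and lie in $\conv W\lambda$.

All heights in $T/T_c$ are less than $c$, and since $d\ge0$, so are all grades. Thus $\bigoplus_{p\ge c}T[p]\subset T_c$ for every $c$. This shows that $T$ is an object of $\cIb$, and the $T_c$ form a $\Delta$--filtration of it. The statement about heights for $c=c_0$ gives $T[s]_\lambda=\Delta(\lambda,r)[s]_\lambda$ for $s\ge r$. So $\dim T[r]_\lambda=1$, and $T$ determines $(\lambda,r)$: its highest weight is $\lambda$, and the highest grade of $T_\lambda$ is $r$.

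The module $T_c$ contains all vectors of height $\ge c$ and is generated by such vectors, so $T_c=F_cT$. By construction, then,
\begin{equation}\label{bij}
\text{$\partial^T_{c,\mu}$ is bijective for $(c,\mu)\ne(c_0,\lambda)$, \ and \ $\partial^T_{c_0,\lambda}$ is the map $\bc\to0$.}
\end{equation}
Now apply Lemma \ref{conn}. All the cokernels vanish, so $T$ satisfies \eqref{van}. The kernels have total dimension one, and each non--zero direct summand contributes at least one to this total. So $T$ is indecomposable.\qed

\subsection{}\label{class} The following classification holds for every $\lie g$.
\begin{prop} Suppose that $M\in\Ob\cIb$ has a $\Delta$--filtration and satisfies \eqref{van}. Then
$$M\cong\bigoplus_{(c,\mu)\in\bz\times P^+}T(\mu,c-d(\mu))^{\oplus n_{c,\mu}},\qquad n_{c,\mu}=\dim\ker\partial^M_{c,\mu}.$$
\end{prop}
\begin{proof} Let $S$ be the direct sum, and let $S_c$ be the sum of the submodules $F_c$ of its summands. Only finitely many of these are non--zero, since $\sum_\mu n_{b,\mu}\le\dim M^b$. By \eqref{bij}, the module $S_c$ is an extension of an object of $\cD_c$ by $S_{c+1}$, whose connecting maps are surjective with kernels of dimensions $n_{c,\mu}$. By Proposition \ref{canon} and Lemma \ref{conn}, the same is true of $F_{c+1}M\subset F_cM$. All these modules are finite--dimensional, so Lemma \ref{univ} shows that any isomorphism $F_{c+1}M\to S_{c+1}$ extends to an isomorphism $F_cM\to S_c$. Both sides are zero for large $c$. Extending step by step and taking the union gives $M\cong S$.
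\end{proof}

\subsection{} Finally, let $\lie g=\lie{sl}_{n+1}$. By Proposition \ref{crit}(ii), each $T(\lambda,r)$ has a $\nabla$--filtration and so is tilting. A tilting module in $\cIb$ satisfies \eqref{van} by Proposition \ref{crit}(i), and is therefore a direct sum of modules $T(\lambda,r)$ by Proposition \ref{class}. This proves Theorem \ref{main}(ii).\qed

\begin{rem} The type of $\lie g$ enters only through Proposition \ref{crit}(ii). That statement is known for all $\lie g$ by \cite{BB}, which relies on \cite{CI}. If one is willing to quote it, the last paragraph gives Theorem \ref{main}(ii) in all types. Our direct proof of the criterion does not extend to all types, since a global Weyl module can in general have non--zero submodules that miss its highest weight space \cite{BCGM}.
\end{rem}

\begin{thebibliography}{BBCKL}

\bibitem[BBCKL]{BBCKL} M. Bennett, A. Berenstein, V. Chari, A. Khoroshkin and S. Loktev, {\em Macdonald polynomials and BGG reciprocity for current algebras}, Selecta Math. (N.S.) {\bf 20} (2014); arXiv:1207.2446.

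\bibitem[BB]{BB} M. Bennett and A. Bianchi, {\em Tilting modules in truncated categories}, SIGMA {\bf 10} (2014), 030; arXiv:1307.3307.

\bibitem[BC1]{BC} M. Bennett and V. Chari, {\em Tilting modules for the current algebra of a simple Lie algebra}, Proc. Sympos. Pure Math. {\bf 86} (2012); arXiv:1202.6050.

\bibitem[BC2]{BC2} M. Bennett and V. Chari, {\em Character formulae and a realization of tilting modules for $\lie{sl}_2[t]$}, arXiv:1409.4464.

\bibitem[BCGM]{BCGM} M. Bennett, V. Chari, J. Greenstein and N. Manning, {\em On homomorphisms between global Weyl modules}, Represent. Theory {\bf 15} (2011); arXiv:1008.5213.

\bibitem[BCM]{BCM} M. Bennett, V. Chari and N. Manning, {\em BGG reciprocity for current algebras}, Adv. Math. {\bf 231} (2012); arXiv:1106.0347.

\bibitem[BS]{BS} J. Brundan and C. Stroppel, {\em Semi-infinite highest weight categories}, arXiv:1808.08022.

\bibitem[CI]{CI} V. Chari and B. Ion, {\em BGG reciprocity for current algebras}, Compos. Math. {\bf 151} (2015); arXiv:1307.1440.

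\bibitem[CL]{CL} V. Chari and S. Loktev, {\em Weyl, Demazure and fusion modules for the current algebra of $\lie{sl}_{r+1}$}, Adv. Math. {\bf 207} (2006); arXiv:math/0502165.

\bibitem[CP]{CP} V. Chari and A. Pressley, {\em Weyl modules for classical and quantum affine algebras}, Represent. Theory {\bf 5} (2001), 191--223.

\bibitem[D]{Do} S. Donkin, {\em A filtration for rational modules}, Math. Z. {\bf 177} (1981), 1--8.

\bibitem[FL]{FL} B. Feigin and S. Loktev, {\em Multi-dimensional Weyl modules and symmetric functions}, Comm. Math. Phys. {\bf 251} (2004); arXiv:math/0212001.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, {\em Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem[F]{Fu} R. Fujita, {\em Tilting modules of affine quasi-hereditary algebras}, Adv. Math. {\bf 324} (2018); arXiv:1610.02621.

\bibitem[G]{Ga} H. Garland, {\em The arithmetic theory of loop algebras}, J. Algebra {\bf 53} (1978), 480--551.

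\bibitem[K]{Kh} A. Khoroshkin, {\em Highest weight categories and Macdonald polynomials}, arXiv:1312.7053.

\bibitem[R]{Ri} C. M. Ringel, {\em The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. {\bf 208} (1991), 209--223.

\bibitem[Sa]{Sa} Y. Sanderson, {\em On the connection between Macdonald polynomials and Demazure characters}, J. Algebraic Combin. {\bf 11} (2000), 269--275.

\bibitem[So]{So} W. Soergel, {\em Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory {\bf 2} (1998), 432--448.

\end{thebibliography}
\end{document}
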